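\documentclass[11pt,reqno]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{propositionA}{Proposition A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title{A Short Proof that Groups of Exponent $3$\\ Have a Model Companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

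\maketitle

\begin{abstract}
Ishida, Mizuno and Takeuchi recently showed that the theory $T_3$ of groups of exponent $3$ has a model companion. Their proof computes the graded Lie algebras of coproducts and constructs finite envelopes that are strict for the lower central series. We give a short proof that needs neither step. It rests on a normal form for words with coefficients, whose factors can be isolated by substituting $1$ for unknowns. We also recover their uniform bound on obstructions to amalgamation with an $m$-generator group, and lower it from $O(m^8)$ to the asymptotically optimal $\binom m3+O(m^2)$.
\end{abstract}

\paragraph{Use of generative AI.}
This article was written by an AI system (Claude, Anthropic). Its proofs have not been refereed or machine-checked.

\section{Introduction}
\label{sec:introduction}

For a variety of groups, having a model companion means that the existentially closed members form an elementary class. Abelian varieties have this property \cite{Eklof1972}, but the variety of nilpotent groups of class at most $c$ does not when $c\geq2$ \cite{Saracino1976}. Bounding the exponent restores it in class $2$, by Saracino and Wood \cite{SaracinoWood1979}, and in prime exponent $p$ and class $c<p$, by Maier \cite{Maier1989}.

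Groups of exponent $3$ can have class $3$, so their theory $T_3$ lies outside both results. It was treated by Ishida, Mizuno and Takeuchi \cite{IMT2026}, as the first nonabelian case of Takeuchi's conjecture that groups of exponent $n$ have a model companion exactly when they are all locally finite. The purpose of this article is a simpler proof of their theorem \cite[Theorem~3.3 and Corollary~3.4]{IMT2026}.

\begin{maintheorem*}
The theory $T_3$ has a model companion. Moreover, there is a function $f:\mathbb N\to\mathbb N$ with the following property. Let $M$ be an existentially closed model of $T_3$, let $B\models T_3$ be generated by at most $m$ elements, and let $A$ be a common subgroup. If $M$ and $B$ have no amalgam over $A$ among models of $T_3$, then the same is true of $D$ and $B$ for some $A\leq D\leq M$ generated by at most $f(m)$ elements.
\end{maintheorem*}

Here is the idea. If a finite system of equations and inequations has no solution in $M$, the reason is a single identity $w=1$ in the group $M[\bar x]$ obtained by freely adjoining the unknowns. This identity has boundedly many coefficients, and we need it to hold already over a subgroup of bounded size. Every word can be put in the form
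\[
g\,p(\bar x)\prod_i[g_i,x_i]\prod_{i<j}[h_{ij},x_i,x_j].
\]
If $w=1$, then substitutions show that $g$ and $p$ are trivial, that each $g_i$ is central in $M$, and that each $h_{ij}$ lies in $M'$. By existential closedness, $g_i$ is then a triple commutator and $h_{ij}$ is a commutator. Once we adjoin the entries of these commutators, the identity holds simply because commutators of weight $4$ vanish.

Several ingredients come from \cite{IMT2026}: the plan of bounding obstructions, the description of normal closures (their Proposition~3.1, our Lemma~\ref{lem:closure}), and the expression of elements of $M'$ and $Z(M)$ as commutators (their Proposition~4.12, our Lemma~\ref{lem:roots}). Our normal form refines the congruence modulo $\gamma_3$ in their Lemma~3.2. Everything we use from that paper is proved here. Bounded expressions for normal closures were studied earlier in \cite{BurrisLawrence1979,Baker1981}, and separating the factors of a law by deleting variables is a standard device \cite[Chapter~3]{Neumann1967}.

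The saving comes from preserving one identity instead of all of them. In \cite{IMT2026}, the subgroup $D$ is chosen so that the coproduct of $D$ and $B$ embeds in that of $M$ and $B$. This requires the graded Lie algebra of an arbitrary coproduct, and a three-stage construction of $D$ that also controls the lower central series on the newly adjoined elements. We need no such embedding and no condition on the new elements. The one remaining use of Lie algebras, in adjoining a commutator root, is replaced by a homomorphism to the free group of rank $3$.

Section~\ref{sec:preliminaries} fixes notation and recalls the classical facts we use. Section~\ref{sec:main-results} derives the Main Theorem from a statement about identities, which is proved in Section~\ref{sec:structure}. Section~\ref{sec:examples}, which the proof does not depend on, gives examples and determines the growth of the best function $f$.

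\section{Preliminaries}
\label{sec:preliminaries}

From now on, \emph{group} means a group satisfying $x^3=1$, in the language $\{\cdot,{}^{-1},1\}$. Free groups, coproducts and amalgams are taken in this variety.

\begin{notation}
\begin{enumerate}
\item $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$, and $[a,b,c]=[[a,b],c]$.
\item $G'$ is the derived subgroup of $G$, $\gamma_3(G)=[G',G]$, and $Z(G)$ is the centre. The least size of a generating set is $d(G)$, and $\llangle S\rrangle$ is the normal closure of $S$.
\item $F(\bar x)$ is the free group on $\bar x=(x_1,\dots,x_n)$, and $G[\bar x]$ is the coproduct of $G$ and $F(\bar x)$. Thus a homomorphism $G[\bar x]\to H$ is given by a homomorphism $G\to H$ and arbitrary images of the $x_i$. Both factors are retracts of $G[\bar x]$, and we view them as subgroups.
\item A \emph{word over $G$} is a formal group word in the unknowns $\bar x$ and in elements of $G$, called its \emph{coefficients}.
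\end{enumerate}
\end{notation}

If a word $w$ over $C$ is trivial in $C[\bar x]$, then $w(\bar b)=1$ for every tuple $\bar b$ in every group containing $C$. In particular, $w=1$ in $G[\bar x]$ for all $G\geq C$. The map $C[\bar x]\to G[\bar x]$ need not be injective, so we always say in which group an identity holds.

\subsection{Model-theoretic background}

\begin{definition}
\begin{enumerate}
\item A \emph{system over $G$} is a finite conjunction of equations $r=1$ and inequations $s\neq1$, where $r$ and $s$ are words over $G$.
\item A group $M$ is \emph{existentially closed} (e.c.) if every system over $M$ that has a solution in a group containing $M$ has one in $M$.
\item A theory $T^*$ is a \emph{model companion} of $T_3$ if every model of either theory embeds in a model of the other, and every formula is equivalent modulo $T^*$ to an existential formula.
\item An \emph{amalgam} of $G$ and $B$ over a common subgroup $A$ is a group with embeddings of $G$ and $B$ that agree on $A$.
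\end{enumerate}
\end{definition}

The usual union-of-chains argument gives the following; see \cite[Section~8.2]{Hodges1993}.

\begin{fact}\label{fact:ec}
Every group embeds in an e.c.\ group.
\end{fact}

\subsection{Group-theoretic background}

\begin{fact}[Levi and van der Waerden \cite{LW1933}; see {\cite[Section~18.2]{Hall1959}}]\label{fact:LW}
\leavevmode
\begin{enumerate}
\item Every group is nilpotent of class at most $3$ and satisfies
\[
[a,b,b]=1,\qquad [a,b,c]=[b,c,a]=[a,c,b]^{-1}.
\]
\item If $F$ is free of rank $m$, then $F/F'$, $F'/\gamma_3(F)$ and $\gamma_3(F)$ are elementary abelian of ranks $m$, $\binom m2$ and $\binom m3$. In particular, $|F|=3^{t(m)}$ with $t(m)=m+\binom m2+\binom m3$, and $[x,y,z]\neq1$ in $F(x,y,z)$.
\end{enumerate}
\end{fact}

We freely use the standard consequences of class at most $3$: the derived subgroup is abelian, and $[a,b,c]$ is central, is multiplicative in each argument, and is trivial when an argument lies in the derived subgroup.

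\begin{lemma}\label{lem:closure}
Let $H$ be a group.
\begin{enumerate}
\item For $G\leq H$ and $r\in H$, the set $E(G,r)=\{[g,r]\mid g\in G\}$ is a subgroup normalized by $G$.
\item For $r_1,\dots,r_k\in H$, every element of $\llangle r_1,\dots,r_k\rrangle$ has the form $\prod_{i=1}^k r_i^{e_i}[u_i,r_i]$ with $e_i\in\{0,1,2\}$ and $u_i\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a,b\in G$. We have $[ab,r]=[a,r]^b[b,r]=[a,r][b,r][a,r,b]$. Applying this twice gives
\[
[ab[a,b],r]=[ab,r][a,b,r]=[a,r][b,r].
\]
So $E(G,r)$ is closed under products, and hence under inverses, which are squares. It also contains $[a,r]^b=[ab,r][b,r]^{-1}$.

(2) By (1), $E(H,r_i)$ is normal in $H$, and $r_i$ is central modulo it. Hence $\llangle r_i\rrangle=\langle r_i\rangle E(H,r_i)$. The product of these $k$ normal subgroups is $\llangle r_1,\dots,r_k\rrangle$.
\end{proof}

\section{Main results}
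\label{sec:main-results}

We begin with the normal form.

\begin{lemma}\label{lem:form}
For any group $G$, every element of $G[x_1,\dots,x_n]$ can be written as
\begin{equation}\label{eq:form}
g\,p\prod_{i}[g_i,x_i]\prod_{i<j}[h_{ij},x_i,x_j]
\qquad\text{with } g,g_i,h_{ij}\in G \text{ and } p\in F(\bar x).
\end{equation}
\end{lemma}

\begin{proof}
The sets $E_i=E(G,x_i)$ and $E_{ij}=\{[h,x_i,x_j]\mid h\in G\}$ are subgroups of the abelian group $G[\bar x]'$, so their product $K$ is a subgroup. Note that $E_{ij}=E_{ji}$ and $E_{ii}=1$. Each $E_{ij}$ is central, each $E_i$ is normalized by $G$, and
\[
[g,x_i]^{x_j}=[g,x_i][g,x_i,x_j]\in K .
\]
Hence $K$ is normal. Modulo $K$, every element of $G$ commutes with every $x_i$, so $G[\bar x]=G\,F(\bar x)\,K$.
\end{proof}

The next statement is proved in Section~\ref{sec:structure}.

\begin{propositionA}
Let $M$ be e.c., let $C\leq M$, and let $w$ be a word over $C$ in $n$ unknowns such that $w=1$ in $M[\bar x]$. Then $w=1$ in $D[\bar x]$ for some $D\leq M$ generated by $C$ and at most $n(n+2)$ further elements.
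\end{propositionA}

\begin{theorem}\label{thm:systems}
Let $M$ be e.c.\ and let $A\leq M$. Let $\Sigma$ be a system over $A$ with $n$ unknowns and $k$ equations that has no solution in $M$. Then there is $D\leq M$, generated by $A$ and at most $(n+1)(k+n+1)$ further elements, such that $\Sigma$ has no solution in any group containing $D$.
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the equations $r_i=1$ and the inequations $s_j\neq1$, and let $N=\llangle r_1,\dots,r_k\rrangle$ in $M[\bar x]$. If $N$ met $M$ trivially and contained no $s_j$, then $M[\bar x]/N$ would be an extension of $M$ with a solution of $\Sigma$. This is impossible since $M$ is e.c. So $N$ contains a word $s$ that is either one of the $s_j$ or a nontrivial constant from $M$. In both cases $s$ is nontrivial at every solution of $\Sigma$.

By Lemma~\ref{lem:closure}(2), there are $e_i$ and $u_i$ such that the word
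\[
w=s^{-1}\prod_{i=1}^k r_i^{e_i}[u_i,r_i]
\]
is trivial in $M[\bar x]$. Write each $u_i$ in the form \eqref{eq:form} and delete the last product. That product is central, so $[u_i,r_i]$ is unchanged, and $u_i$ now has at most $n+1$ coefficients. Thus $w$ and $s$ are words over a subgroup $C\leq M$ generated by $A$ and at most $k(n+1)+1$ further elements.

Take $D$ from Proposition~A. It is generated by $A$ and at most
\[
k(n+1)+1+n(n+2)=(n+1)(k+n+1)
\]
further elements. A solution $\bar b$ of $\Sigma$ in a group containing $D$ would give $1=w(\bar b)=s(\bar b)^{-1}$, a contradiction.
\end{proof}

The two assertions of the Main Theorem follow.

\begin{corollary}\label{cor:companion}
The theory $T_3$ has a model companion.
\end{corollary}

\begin{proof}
Let $\Sigma(\bar x,\bar y)$ be a system without coefficients, having $k$ equations. Put $n=|\bar x|$, and let $\bar z$ be a tuple of $(n+1)(k+n+1)$ new variables. Call values $(\bar a,\bar c)$ of $(\bar y,\bar z)$ an \emph{obstruction} if $\Sigma(\bar x,\bar a)$ has no solution in any group containing $\langle\bar a,\bar c\rangle$. This property depends only on the kernel of the evaluation map $F(\bar y,\bar z)\to\langle\bar a,\bar c\rangle$. Since $F(\bar y,\bar z)$ is finite, one quantifier-free formula $\theta_\Sigma(\bar y,\bar z)$ defines the obstructions in all groups. Let $T^*$ consist of $T_3$ and, for every $\Sigma$, the axiom
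\[
\forall\bar y\,\bigl(\neg\exists\bar x\,\Sigma(\bar x,\bar y)\leftrightarrow\exists\bar z\,\theta_\Sigma(\bar y,\bar z)\bigr).
\]
Every e.c.\ group satisfies these axioms: the forward implication is Theorem~\ref{thm:systems}, and the converse holds by definition. By Fact~\ref{fact:ec}, every group therefore embeds in a model of $T^*$.

An existential formula is equivalent to a finite disjunction of formulas $\exists\bar x\,\Sigma$, so modulo $T^*$ its negation is again equivalent to an existential formula. By induction on formulas, the same holds for every formula.
\end{proof}

\begin{corollary}\label{cor:amalgam}
Let $M$ be e.c., let $d(B)\leq m$, and let $A$ be a common subgroup over which $M$ and $B$ have no amalgam. Then there is $A\leq D\leq M$ such that $D$ and $B$ have no amalgam over $A$, and
\[
d(D)\leq t(m)+(m+1)(t(m)+m+1).
\]
\end{corollary}

\begin{proof}
Choose an epimorphism $\pi:F=F(x_1,\dots,x_m)\to B$. The group $P=\pi^{-1}(A)$ has order at most $3^{t(m)}$, so it has generators $p_1,\dots,p_k$ with $k\leq t(m)$. Their images generate $A$. Let $\Sigma$ be the following system over $A$:
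\[
\pi(p_i)^{-1}p_i(\bar x)=1\quad(1\leq i\leq k),\qquad q(\bar x)\neq1\quad(q\in F\setminus\ker\pi).
\]
A solution in a group $H\geq A$ is a homomorphism $F\to H$ that agrees with $\pi$ on $P$ and has the same kernel as $\pi$. Equivalently, it is an embedding $B\to H$ fixing $A$ pointwise. So a group $G\geq A$ has an amalgam with $B$ over $A$ exactly when $\Sigma$ has a solution in a group containing $G$. Now apply Theorem~\ref{thm:systems}.
\end{proof}

\section{Structural analysis}
\label{sec:structure}

It remains to prove Proposition~A. We test membership in the derived subgroup by mapping to $F(x,y,z)$.

\begin{lemma}\label{lem:test}
Let $v\in G\setminus G'$. There is a homomorphism $\lambda:G[x,y]\to F(x,y,z)$ that fixes $x$ and $y$, kills $G'$, and sends $v$ to $z$. In particular, $[v,x,y]\neq1$ in $G[x,y]$.
\end{lemma}

\begin{proof}
As $G/G'$ is a vector space over $\mathbb F_3$, some homomorphism $G\to\langle z\rangle$ sends $v$ to $z$. Extend it by fixing $x$ and $y$. Then $\lambda([v,x,y])=[z,x,y]\neq1$.
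\end{proof}

\begin{lemma}\label{lem:roots}
Let $M$ be e.c.
\begin{enumerate}
\item Every $g\in Z(M)$ equals $[a,b,c]$ for some $a,b,c\in M$.
\item Every $h\in M'$ equals $[a,b]$ for some $a,b\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to solve each equation in an extension of $M$.

(1) In $M\times F(x,y,z)$, the element $g^{-1}[x,y,z]$ generates a central subgroup. This subgroup meets $M$ trivially because $[x,y,z]$ has order $3$. The quotient is the required extension.

(2) Put $H=M[x,y]$ and $r=h^{-1}[x,y]\in H'$. We show that $\llangle r\rrangle\cap M=1$, so that $H/\llangle r\rrangle$ is the required extension. By Lemma~\ref{lem:closure}(2), an element of this intersection has the form $g=r^e[u,r]$. Since $H'$ is abelian, only the class of $u$ modulo $H'$ matters, and we may take $u=vx^iy^j$ with $v\in M$.

Sending $M$ to $1$ gives $[x,y]^e=1$ in $F(x,y)$, because $[x,y]$ commutes with $x$ and $y$. Hence $e=0$. Sending $x$ and $y$ to $1$ now gives $g=[v,h^{-1}]\in M'$. If $v\notin M'$, then the map $\lambda$ of Lemma~\ref{lem:test} kills $g$ and $h$, and so
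\[
1=\lambda([u,r])=[zx^iy^j,[x,y]]=[x,y,z]^{-1},
\]
which is false. Therefore $v\in M'$, and $g=[v,h^{-1}]=1$ since $M'$ is abelian.
\end{proof}

\begin{proof}[Proof of Proposition A]
Apply Lemma~\ref{lem:form} to $C$. In $C[\bar x]$ we obtain
\begin{equation}\label{eq:w}
w=g\,p\prod_i[g_i,x_i]\prod_{i<j}[h_{ij},x_i,x_j]
\end{equation}
with $g,g_i,h_{ij}\in C$. This equality persists in $G[\bar x]$ for every $G\geq C$, so the right side is trivial in $M[\bar x]$. We examine its factors in turn.

Sending all unknowns to $1$ gives $g=1$, and sending $M$ to $1$ gives $p=1$. Sending all unknowns except $x_i$ to $1$ then gives $[g_i,x_i]=1$ in $M[x_i]$, so $g_i\in Z(M)$. Finally, sending all unknowns except $x_i$ and $x_j$ to $1$ gives $[h_{ij},x_i,x_j]=1$ in $M[x_i,x_j]$, so $h_{ij}\in M'$ by Lemma~\ref{lem:test}.

By Lemma~\ref{lem:roots}, we can write $g_i=[a_i,b_i,c_i]$ and $h_{ij}=[a_{ij},b_{ij}]$ in $M$. Let $D$ be generated by $C$ and these $3n+2\binom n2=n(n+2)$ elements. In $D[\bar x]$, each factor $[g_i,x_i]$ or $[h_{ij},x_i,x_j]$ of \eqref{eq:w} is a commutator of weight $4$, and is therefore trivial. Thus $w=1$ in $D[\bar x]$.
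\end{proof}

This completes the proof of the Main Theorem.

\section{Examples}
\label{sec:examples}

The first example shows that $C$ really must be enlarged in Proposition~A.

\begin{example}
An e.c.\ group $M$ is nontrivial and nilpotent, so it has a central element $g\neq1$. By Lemma~\ref{lem:roots}(1), $[g,x]=1$ in $M[x]$. For $C=\langle g\rangle$, however, $C[x]$ is free on $g$ and $x$, and $[g,x]\neq1$ there.
\end{example}

The second gives a lower bound for the function $f$ in the Main Theorem.

\begin{example}\label{ex:lower}
Let $B$ be free of rank $m\geq3$, and let $A=\gamma_3(B)$, an elementary abelian group of rank $\binom m3$. Take an e.c.\ group $M\geq A[x,y]$. By Lemma~\ref{lem:test}, $[a,x,y]\neq1$ for every nontrivial $a\in A$. Hence $A\cap M'=1$, and $A$ is not central in $M$. Since $A$ is central in every group containing $B$, there is no amalgam of $M$ and $B$ over $A$. Whenever $A\leq D\leq M$, the group $A$ embeds in $D/D'$, so $d(D)\geq\binom m3$.
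\end{example}

The bound in Corollary~\ref{cor:amalgam} has order $m^4$, while the proof in \cite{IMT2026} gives order $m^8$. A more careful count matches Example~\ref{ex:lower} up to lower-order terms.

\begin{proposition}
The Main Theorem holds with $f(m)=\binom m3+3m^2+3m+1$.
\end{proposition}

\begin{proof}
We may assume $m\geq1$. In the proof of Corollary~\ref{cor:amalgam}, choose the generators of $P$ along the series $P\cap\gamma_3(F)\leq P\cap F'\leq P$. Then $k\leq t(m)$, at most $m$ of the $p_i$ lie outside $F'$, and at most $\binom m2$ lie in $F'\setminus\gamma_3(F)$. Put $a_i=\pi(p_i)$.

If $p_i\in\gamma_3(F)$ and $a_i\notin Z(M)$ for some $i$, choose $b\in M$ with $[a_i,b]\neq1$. Since $a_i\in\gamma_3(B)$, the group $D=\langle A,b\rangle$ has no amalgam with $B$ over $A$. If $p_i\in F'$ and $a_i\notin M'$ for some $i$, then Lemma~\ref{lem:test} and existential closedness give $b,c\in M$ with $[a_i,b,c]\neq1$. Since $a_i\in B'$, we can take $D=\langle A,b,c\rangle$. In both cases $d(D)\leq t(m)+2\leq f(m)$.

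Otherwise, $r_i=a_i^{-1}p_i$ lies in $M[\bar x]'$ whenever $p_i\in F'$. By Lemma~\ref{lem:roots}(1), it is central in $M[\bar x]$ whenever $p_i\in\gamma_3(F)$. In the proof of Theorem~\ref{thm:systems}, we may then take $u_i$ of the form $gp$, with one coefficient, in the former case, and $u_i=1$ in the latter. So the $u_i$ need at most $m(m+1)+\binom m2$ coefficients in total, and
\[
d(D)\leq t(m)+m(m+1)+\binom m2+1+m(m+2)=f(m).\qedhere
\]
\end{proof}

\end{document}
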